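\documentclass[]{amsart}
\usepackage{mathtools, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Pont}{\mathfrak{P}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Pontryagin powers and Anick spaces]{Pontryagin powers, Anick spaces and the\\ fibre of the degree $p$ map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P35, 55P10, 55P45}
\keywords{loop space decomposition, double suspension, Anick space, Kervaire invariant, Pontryagin power}

\begin{abstract}
Amelotte proved that, at an odd prime $p$, the loops on the fibre of the degree $p$ map of $S^{2p^j+1}$ split as an Anick space times a looped Anick space exactly when there is a Kervaire invariant one element $\theta_j$ of order $p$. He deduced two cases of the conjecture $BW_n \simeq \Omega T^{2np+1}(p)$ from each such element. We give a simpler proof of the whole theorem, including the statements about $H$-structures. The main tool is the Pontryagin $p^{\text{th}}$ power. It recognizes the Kervaire element unstably, and it forces a map out of Anick's space which is nontrivial on the bottom Moore space to be nontrivial in all the degrees that matter. No atomicity theorem or universal property of Anick's space is used.
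\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, spaces and maps are $p$-local, and homology and cohomology have coefficients in $\F$ unless others are displayed. We write $S^{2n+1}\{p\}$ for the fibre of the degree $p$ map of $S^{2n+1}$, and $W_n$ for the fibre of $E^2 \colon S^{2n-1} \to \Omega^2S^{2n+1}$. Gray \cite{G} constructed a classifying space $BW_n$ for $W_n$. Anick's space $T^{2n+1}(p)$ lies in a fibration sequence
\[ \Omega^2S^{2n+1} \longrightarrow S^{2n-1} \longrightarrow T^{2n+1}(p) \longrightarrow \Omega S^{2n+1} \]
whose first map has degree $p$ on the bottom cell. It was built by Anick \cite{An} for $p \ge 5$ and by Gray and Theriault \cite{GT2} for all odd primes. It has long been conjectured that $BW_n \simeq \Omega T^{2np+1}(p)$; see \cite[Conjecture E]{GAb}.

This conjecture is tied to the question of when $\Omega S^{2n+1}\{p\}$ is a product. Selick split $\Omega^2S^{2p+1}\{p\}$ in \cite{S1, S2}. In \cite{S3} he proved that, for $n>1$, a splitting of $\Omega S^{2n+1}\{p\}$ requires a Kervaire invariant one element of order $p$. Theriault \cite{T3} used the splitting for $n=p$ to settle that case of the conjecture, and Amelotte extended the argument to every dimension in which such an element exists.

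\begin{theorem}[{Amelotte \cite[Theorem 1.1]{Am}}] \label{main}
For an odd prime $p$ and $j \ge 1$, these two conditions are equivalent:
\begin{enumerate}
\item the group $\pi^S_{2p^j(p-1)-2}$ contains an element $\theta_j$ of order $p$ and $p$-primary Kervaire invariant one;
\item $\Omega S^{2p^j+1}\{p\}$ and $T^{2p^j+1}(p) \times \Omega T^{2p^{j+1}+1}(p)$ are homotopy equivalent as $H$-spaces.
\end{enumerate}
When they hold, there are also equivalences of $H$-spaces
\[ BW_{p^{j-1}} \simeq \Omega T^{2p^j+1}(p) \quad \text{and} \quad BW_{p^j} \simeq \Omega T^{2p^{j+1}+1}(p). \]
\end{theorem}

The proof in \cite{Am} is brief because it quotes five earlier results:
\begin{enumerate}[label=(\roman*)]
\item Selick's theorem \cite{S3} that (a) holds if and only if a certain homology class is spherical;
\item the extension lemma for Anick's space, due to Anick and Gray \cite{AG} and to Gray and Theriault \cite{GT2};
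\item Gray and Theriault's atomicity theorem \cite{GT1} for maps between $\Omega T^{2np+1}(p)$ and $BW_n$;
\item Theriault's argument \cite{T3} producing a multiplicative equivalence between these two spaces;
\item the existence of an $H$-map $BW_n \to \Omega^2S^{2np+1}\{p\}$ lifting Gray's map to $\Omega^2S^{2np+1}$ \cite{T1, T2}.
\end{enumerate}
The purpose of this note is to prove Theorem \ref{main} without quoting any of them. About $T^{2n+1}(p)$ and $BW_n$ we assume only their defining fibrations and the basic structure listed in Section \ref{background}.

The plan for the splitting is that of Theriault and Amelotte: extend a map of a Moore space over Anick's space, loop it, and multiply by the suspension map of $T^{2n+1}(p)$. What changes is the way the plan is carried out. The Pontryagin $p^{\text{th}}$ power gives (i) from a computation in a group of order $p^2$. The same operation replaces (iii), because $H^\ast(T^{2n+1}(p);\Zp)$ is a quotient of a divided power algebra. All three equivalences in the theorem are then recognized in homology, with no calculation of Steenrod operations other than the Bockstein. In place of (ii) we extend one cell at a time, and in place of (iv) and (v) we factor two $H$-maps out of double loop spaces of spheres through Gray's classifying spaces. As far as we know, this use of Pontryagin powers is new. Ideas taken from earlier work are credited where they occur.

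Beyond the case $j=1$, the theorem applies only at the prime $3$, by Ravenel \cite{Ra}. We recall in Section \ref{applications} how it gives the following.

\begin{corollary}[{Amelotte \cite[Corollary 1.2]{Am}}] \label{cor}
At the prime $3$, the $H$-spaces $\Omega S^{55}\{3\}$, $BW_9$ and $BW_{27}$ are equivalent to $T^{55}(3) \times \Omega T^{163}(3)$, $\Omega T^{55}(3)$ and $\Omega T^{163}(3)$ respectively.
\end{corollary}

\section{The Proof of Theorem \ref{main}}

We abbreviate
\[ Z_m = S^{2m+1}\{p\}, \qquad T_m = T^{2m+1}(p), \qquad P^d = S^{d-1} \cup_p e^d. \]
The homology suspension $\sigma \colon \widetilde H_d(\Omega X) \to H_{d+1}(X)$ kills decomposables, takes primitive values, and commutes up to sign with the Bockstein $\beta$.

\subsection{Background} \label{background}

We use the following standard facts.

\smallskip\noindent
\textbf{(A) The space $Z_m$} \cite{CLM, CMN, N}. It is an $H$-space and $p \cdot \pi_\ast(Z_m) = 0$. The group $\widetilde H_d(Z_m;\Zp)$ is $\Z/p$ for $d = 2mk$, $k \ge 1$, and is zero otherwise. The map $\Omega S^{2m+1} \to Z_m$ is an isomorphism on each $H_{2mk}(\;;\F)$. We have
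\[ H_\ast(\Omega^2S^{2m+1}) = \bigotimes_{i \ge 0} \Lambda(a_i) \otimes \bigotimes_{i \ge 1} \F[b_i], \qquad |a_i| = 2mp^i-1, \quad b_i = \beta a_i. \]
For $m \ge 2$, the looped connecting map $\partial \colon \Omega^2S^{2m+1} \to \Omega Z_m$ includes this as the first factor of
\[ H_\ast(\Omega Z_m) = H_\ast(\Omega^2S^{2m+1}) \otimes \F[c], \qquad |c| = 2m. \]
The generators are primitive, so the primitives are spanned by the $a_i$, the $b_i^{p^r}$ and the $c^{p^r}$. In both algebras $\sigma a_i \ne 0$. Since the generators have distinct degrees, in both algebras we have:
\begin{enumerate}[label=($\ast$)]
\item if $|w| = 2mp^i-1$ and $\sigma w \neq 0$, then up to a unit and modulo decomposables $w = a_i$ and, when $i \ge 1$, $\beta w = b_i$.
\end{enumerate}

\smallskip\noindent
\textbf{(B) Anick's space} \cite{GT2}. Let $m \ge 2$. The space $T_m$ is an $H$-space, and there is an $H$-map $E \colon T_m \to \Omega Z_m$ which identifies $H_\ast(T_m)$ with $\Lambda(a_0) \otimes \F[c]$. The fibration $S^{2m-1} \to T_m \xrightarrow{\pi} \Omega S^{2m+1}$ has Euler class $px_1$, where $x_k \in H^{2mk}(\Omega S^{2m+1};\Zp)$ is the $k^{\text{th}}$ divided power of a generator. By the Gysin sequence, $H^\ast(T_m;\Zp)$ vanishes in odd degrees, and
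\[ H^{2mk}(T_m;\Zp) \cong \Zp/pk, \quad \text{generated by } x_k \qquad (k \ge 1). \]
So $\pi$ is an isomorphism on $H_{2mk}(\;;\F)$. We give $T_m$ a cell structure with one cell in each of the dimensions $2mk-1$ and $2mk$. Its $2m$-skeleton is $P^{2m}$. Multiplying in $T_m$ extends the inclusion of $P^{2m}$ over the James construction, to a map
\[ \kappa \colon \Omega P^{2m+1} \longrightarrow T_m. \]
This map is onto in homology, and $\kappa_\ast(v^k) = c^k$ for a generator $v$ of $H_{2m}(P^{2m})$.

\smallskip\noindent
\textbf{(C) Gray's space} \cite{G, T2}. For $m \ge 1$ there is a fibration
\[ S^{2m-1} \xrightarrow{E^2} \Omega^2S^{2m+1} \xrightarrow{\ \nu\ } BW_m \]
in which $BW_m$ is an $H$-space and $\nu$ is an $H$-map. In homology $\nu$ is the quotient by the ideal $(a_0)$, and $\Sigma^2\nu$ has a right homotopy inverse $t$.

\smallskip\noindent
\textbf{(D) The Pontryagin power} \cite{Th, BT}. There is a natural operation
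\[ \Pont \colon H^{2k}(X;\Z/p) \longrightarrow H^{2kp}(X;\Z/p^2) \]
such that $\Pont(z)$ reduces mod $p$ to $z^p$. If $z$ is the reduction of a class $y$ with coefficients in $\Z/p^2$ or $\Zp$, then $\Pont(z)$ is $y^p$ taken mod $p^2$.

\smallskip\noindent
\textbf{(E) The meaning of condition (a).} Let $n = p^j$ and $d = 2n(p-1)$. An element $\theta \in \pi^S_{d-2}$ has Kervaire invariant one if it is detected on the $2$-line of the Adams spectral sequence. If $p\theta = 0$, this happens exactly when $\mathcal P^n \neq 0$ in $S^0 \cup_\theta e^{d-1} \cup_p e^d$, by the factorization of $\mathcal P^{p^j}$ through secondary operations \cite{L, SY}. On such a complex the conjugate of $\mathcal P^n$ acts as $-\mathcal P^n$. Taking Spanier--Whitehead duals, (a) is therefore equivalent to:
\begin{enumerate}[label=(a$'$)]
\item some stable map $S^{2np-1} \to P^{2n+1}$ has $\mathcal P^n \ne 0$ on $H^{2n}$ of its cofibre.
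\end{enumerate}

\subsection{Two uses of the Pontryagin power}

The first lemma is a form of Selick's criterion \cite{S3}, which we prove directly.

\begin{lemma} \label{criterion}
Let $n>1$. Then \textup{(a$'$)} holds if and only if some map $g \colon P^{2np} \to Z_n$ is nonzero on $H_{2np}$.
\end{lemma}

\begin{proof}
Take any map $g \colon P^{2np} \to Z_n$, with cofibre $C_g$, and let $x$ generate $H^{2n}(C_g)$. By (A), $H_{2np-1}(C_g;\Zp) = 0$, and $G = H_{2np}(C_g;\Zp)$ has order $p^2$ and contains $G_0 = H_{2np}(Z_n;\Zp) \cong \Z/p$. The map $g$ is nonzero on $H_{2np}$ exactly when $G_0 \to G/pG$ is zero, that is, when $G$ is cyclic.

Regard $\Pont(x)$ as a homomorphism $G \to \Z/p^2$. It is nonzero on $G_0$, because its pullback to $\Omega S^{2n+1}$ is a unit times $x_1^p = p!\,x_p$. So it is onto exactly when $G$ is cyclic. Since it reduces mod $p$ to $x^p = \mathcal P^n x$, we conclude that
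\begin{equation} \label{detect}
g \text{ is nonzero on } H_{2np} \iff \mathcal P^n x \neq 0 \text{ in } H^{2np}(C_g).
\end{equation}

It remains to stabilize. The fibre of $p$ on $QS^{2n+1}$ is $QP^{2n+1}$, so there is a map $Z_n \to QP^{2n+1}$. At odd primes $\pi_k(S^{2n+1})$ is stable for $k < 2(n+1)p-3$. By the five lemma, the map therefore induces an isomorphism
\[ \pi_{2np-1}(Z_n) \longrightarrow \pi^S_{2np-1}(P^{2n+1}), \qquad \alpha \longmapsto \bar\alpha. \]
Every $\alpha$ is the restriction of some $g$, as $p\alpha = 0$. We then have maps of cofibres $C_g \leftarrow C_\alpha \to C_{\bar\alpha}$, the second one stable. Both are isomorphisms on $H^{2n}$ and injective on $H^{2np}$; for the second map this holds because $H^{2np-1}(Z_n) = 0$. So the right side of \eqref{detect} holds if and only if $\mathcal P^n \neq 0$ on $H^{2n}(C_{\bar\alpha})$.
\end{proof}

In the first half of the next proof, a Moore space is used to divide an attaching map by $p$. This device comes from Gray and Theriault's construction of Anick's space \cite{GT2}.

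\begin{lemma} \label{extend}
Let $n>1$. Every map $g \colon P^{2np} \to Z_n$ extends to a map $s \colon T_{np} \to Z_n$. If $g$ is nonzero on $H_{2np}$, then $s$ is nonzero on $H_{2np^i}$ for all $i \ge 1$.
\end{lemma}

\begin{proof}
Suppose $g$ has been extended to a map $s'$ on the $d$-skeleton $X$ of $T_{np}$, and let $X \cup_\alpha e^{d+1}$ be the $(d+1)$-skeleton. The space $\Sigma\Omega P^{2np+1}$ is a wedge of mod $p$ Moore spaces by James's splitting, and $\Sigma\kappa$ is onto in homology. Hence there is a map $\phi \colon P^{d+2} \to \Sigma T_{np}$ which is nonzero on $H_{d+2}$. Once made cellular, it is a map of pairs
\[ (P^{d+2}, S^{d+1}) \longrightarrow (\Sigma X \cup_{\Sigma\alpha} e^{d+2}, \Sigma X) \]
whose degree on the top cell is a unit $\lambda$. Taking boundaries of the characteristic maps gives $\lambda \cdot \Sigma\alpha = p \cdot \phi|_{S^{d+1}}$. Thus the image of $s'\alpha$ in $\pi_d(\Omega\Sigma Z_n)$ is divisible by $p$. The $H$-space $Z_n$ is a retract of $\Omega\Sigma Z_n$, so $s'\alpha$ is itself divisible by $p$, and is therefore zero. Hence $s'$ extends over the cell, and induction gives $s$.

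For the second claim, let $k$ be a power of $p$ and suppose that $s$ is nonzero in degree $2npk$. This holds for $k=1$ by hypothesis. Choose $z \in H^{2npk}(Z_n)$ such that $s^\ast z$ is the reduction of $x_k$. Then
\[ s^\ast\Pont(z) = x_k^p = \frac{(pk)!}{(k!)^p}\, x_{pk} \quad \text{in } H^{2np^2k}(T_{np};\Z/p^2). \]
By (B) this group is $\Z/p^2$, generated by $x_{pk}$. The coefficient is divisible by $p$ exactly once, so $s^\ast\Pont(z) \neq 0$. By (A), the inclusion $\Z/p \to \Z/p^2$ of coefficients induces an isomorphism on $H^{2np^2k}(Z_n;-)$. So $s^\ast$ is nonzero in degree $2np^2k$ with $\Z/p$ coefficients as well.
\end{proof}

\subsection{Recognizing $\Omega T_m$}

The homology of $\Omega T_m$ is well known. We derive the little that we need.

\begin{lemma} \label{homology}
Let $m \ge 2$.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item The suspension $\sigma \colon H_{2mp^i-1}(\Omega T_m) \to H_{2mp^i}(T_m) \cong \F$ is onto for all $i \ge 0$.
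\item Let $A \subseteq H_\ast(\Omega T_m)$ be a subalgebra closed under $\beta$, on which $\sigma$ is nonzero in each of these degrees. Then $A = H_\ast(\Omega T_m)$.
\item As graded vector spaces, $H_\ast(\Omega T_m) \cong H_\ast(\Omega S^{2m-1}) \otimes H_\ast(\Omega^2S^{2m+1})$. In particular, $\Omega T_{kp}$ and $BW_k$ have the same Poincar\'e series for all $k \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a double loop space, the Dyer--Lashof operation $\xi$ on a class $w$ of odd degree satisfies $\sigma\xi(w) = (\sigma w)^p$ up to a unit \cite[Part III]{CLM}. Since $v \in H_{2m}(\Omega P^{2m+1})$ is in the image of $\sigma$, so is each $v^{p^i}$. Applying $\kappa$ proves (1).

Let $A$ be as in (2); by (1), the whole algebra is an example. Since $\pi$ is an isomorphism on $H_{2mp^i}$, fact ($\ast$) shows that $(\Omega\pi)_\ast$ maps $A$ onto $H_\ast(\Omega^2S^{2m+1})$. The Serre spectral sequence of the principal fibration
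\[ \Omega S^{2m-1} \longrightarrow \Omega T_m \longrightarrow \Omega^2S^{2m+1} \]
therefore collapses, and $H_\ast(\Omega T_m)$ is a free $H_\ast(\Omega S^{2m-1})$-module on elements of $A$ lifting a basis of $H_\ast(\Omega^2S^{2m+1})$. This gives (3), using (A) and (C). Finally, the algebra $H_\ast(\Omega S^{2m-1})$ is generated by the bottom class of $\Omega T_m$. That class is the Bockstein of an element of $A$ of degree $2m-1$, so (2) follows.
\end{proof}

The use of the section $t$ to study maps out of $BW_m$ goes back to Gray \cite{G} and Theriault \cite{T2}.

\begin{lemma} \label{descend}
Let $m \ge 1$. If an $H$-map $f \colon \Omega^2S^{2m+1} \to \Omega T_{mp}$ is onto in homology, then $f \simeq \bar f\nu$ for an equivalence of $H$-spaces $\bar f \colon BW_m \to \Omega T_{mp}$.
\end{lemma}

\begin{proof}
Put $S = S^{2m-1}$, $L = \Omega^2S^{2m+1}$ and $B = BW_m$. Define $\mu \colon S \times L \to L$ by $\mu(y,z) = E^2(y) \cdot z$. Consider $\Sigma^2E^2$, $t$, and the composite
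\[ S \wedge \Sigma^2B \xrightarrow{1 \wedge t} \Sigma^2(S \wedge L) \longrightarrow \Sigma^2(S \times L) \xrightarrow{\Sigma^2\mu} \Sigma^2L, \]
where the middle map is the standard section, which is killed by $\Sigma^2\pr_2$. By (C), these three maps give a homology isomorphism, hence an equivalence,
\[ \Sigma^2S \vee \Sigma^2B \vee (S \wedge \Sigma^2B) \longrightarrow \Sigma^2L. \]

Since $T_{mp}$ is an $H$-space, $\Omega T_{mp}$ is a retract of $\Omega^2K$, where $K = \Sigma T_{mp}$. Let $F \colon \Sigma^2L \to K$ be the map corresponding to $f$. Both $\nu$ and $f$ are $H$-maps which are null on $S$, the latter by connectivity. So $\nu\mu \simeq \nu\,\pr_2$ and $f\mu \simeq f\,\pr_2$. It follows that $F$ and $Ft \circ \Sigma^2\nu$ are null on the first and third summands, and both restrict to $Ft$ on the second. Thus $F \simeq Ft \circ \Sigma^2\nu$. Taking adjoints and retracting gives $f \simeq \bar f\nu$.

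The map $\Sigma^2(\nu \times \nu)$ splits as $\Sigma^2\nu \vee \Sigma^2\nu \vee \Sigma^2(\nu \wedge \nu)$, so it too has a right homotopy inverse. A map $B \times B \to \Omega T_{mp}$ is therefore determined by its composite with $\nu \times \nu$. As $f$ and $\nu$ are $H$-maps, so is $\bar f$. Finally, $\bar f$ is onto in homology, so it is an equivalence by Lemma \ref{homology}(3).
\end{proof}

Let $h \colon \Omega S^{2m+1} \to \Omega S^{2mp+1}$ be the $p^{\text{th}}$ James--Hopf invariant. It is natural for self-maps of $S^{2m}$ and is an isomorphism on each $H_{2mpk}$. The next lemma, and the idea of comparing $p$ with $p^p$, go back to Selick \cite{S1, S2}; see also \cite{T1}. Working on a projective plane produces the lift and its multiplicativity at once.

\begin{lemma} \label{lift}
For $m \ge 1$, the map $\Omega h$ lifts to an $H$-map $\tilde h \colon \Omega^2S^{2m+1} \to \Omega^2Z_{mp}$.
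\end{lemma}

\begin{proof}
Let $L = \Omega^2S^{2m+1}$, and let $\Pi$ be its projective plane, the cofibre of the Hopf construction $\Sigma L \wedge L \to \Sigma L$. A map $L \to \Omega Y$ is an $H$-map exactly when its adjoint extends over $\Pi$ \cite{St}. Let $e \colon \Pi \to \Omega S^{2m+1}$ extend the evaluation map. It suffices to lift $he$ to $\Omega Z_{mp}$, that is, to show that $p \cdot he = 0$ in the $\Zp$-module $[\Pi, \Omega S^{2mp+1}]$.

For $k \in \Z$ put $\varphi(k) = h \circ (k \cdot e)$. Odd spheres are $H$-spaces, so the loop of the degree $k$ map is the $k^{\text{th}}$ power map. Naturality of $h$ then gives $\varphi(k) = k^p\varphi(1)$. Writing loop multiplication additively, consider the map $(\Omega S^{2m+1})^3 \to \Omega S^{2mp+1}$ given by
\[ h(x+y+z) - h(x+y) - h(x+z) - h(y+z) + h(x) + h(y) + h(z). \]
It is null on each of the faces $x = \ast$, $y = \ast$ and $z = \ast$. Its target is a loop space, so it is null on their union, by the splitting of a suspended product. Being the mapping cone of a map into a suspension, $\Pi$ has Lusternik--Schnirelmann category at most $2$. Hence $(k \cdot e, e, e)$ deforms into that union, and
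\[ \varphi(k+2) - 2\varphi(k+1) + \varphi(k) = \varphi(2) - 2\varphi(1) \]
for all $k$. The left side vanishes for $k=-1$, as $p$ is odd, so it vanishes for all $k$. Therefore $\varphi(k) = k\varphi(1)$. Taking $k=p$ gives $(p^p-p)\varphi(1) = 0$, and so $p \cdot he = 0$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n = p^j$, and suppose that (b) holds. The composite
\[ P^{2np-1} \longrightarrow \Omega T_{np} \longrightarrow T_n \times \Omega T_{np} \simeq \Omega Z_n \]
sends the top homology class to a nonzero primitive of degree $2np-1$, which must be a multiple of $a_1$. Since $\sigma a_1 \ne 0$, the adjoint $P^{2np} \to Z_n$ is nonzero on $H_{2np}$. Lemma \ref{criterion} gives (a).

Now suppose that (a) holds. Lemmas \ref{criterion} and \ref{extend} provide a map $s \colon T_{np} \to Z_n$ which is nonzero on $H_{2np^i}$ for every $i \ge 1$. As $\Omega Z_n$ is homotopy associative and homotopy commutative, the product
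\[ \psi = E \cdot \Omega s \colon T_n \times \Omega T_{np} \longrightarrow \Omega Z_n \]
is an $H$-map. The image of $\psi_\ast$ is a subalgebra which is closed under $\beta$ and contains $a_0$ and $c$. By Lemma \ref{homology}(1), it contains a class of degree $2np^i-1$ with nonzero suspension for every $i \ge 1$. So $\psi_\ast$ is onto by ($\ast$). The two sides have the same Poincar\'e series by Lemma \ref{homology}(3). Hence $\psi$ is an equivalence, which proves (b).

Let $\rho_1 \colon \Omega Z_n \to T_n$ and $\rho_2 \colon \Omega Z_n \to \Omega T_{np}$ be the components of $\psi^{-1}$. They are $H$-maps. The algebra map $(\rho_2)_\ast$ is onto and kills $c$, so the $H$-map
\[ \Omega^2S^{2n+1} \xrightarrow{\ \partial\ } \Omega Z_n \xrightarrow{\ \rho_2\ } \Omega T_{np} \]
is onto in homology. Lemma \ref{descend} gives $BW_n \simeq \Omega T_{np}$ as $H$-spaces.

Finally, put $m = p^{j-1}$ and consider the $H$-map
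\[ f \colon \Omega^2S^{2m+1} \xrightarrow{\ \tilde h\ } \Omega^2Z_n \xrightarrow{\Omega\rho_1} \Omega T_n. \]
For $i \ge 0$, the class $w = \sigma\tilde h_\ast(a_{i+1}) \in H_{2np^i}(\Omega Z_n)$ is primitive. It is nonzero, since its image in $H_\ast(\Omega S^{2n+1})$ is $h_\ast(\sigma a_{i+1})$. No class $b_k^{p^r}$ has degree $2np^i$, because $np^k-1$ is not a power of $p$. So $w$ is a nonzero multiple of $c^{p^i}$, and $\sigma f_\ast(a_{i+1}) = (\rho_1)_\ast w \neq 0$ because $\rho_1E \simeq 1$. By Lemma \ref{homology}(2), $f_\ast$ is onto. Lemma \ref{descend} now gives $BW_m \simeq \Omega T_n$ as $H$-spaces.
\end{proof}

\section{Applications} \label{applications}

The consequences below are not new; we record the cases to which the theorem applies. For $j=1$, condition (a) holds at every odd prime with $\theta_1 = \beta_1$. This recovers the decomposition of $\Omega S^{2p+1}\{p\}$ and the equivalences for $BW_1$ and $BW_p$ discussed in \cite{T3}.

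\begin{proof}[Proof of Corollary \ref{cor}]
At the prime $3$ there is a Kervaire invariant one element of order $3$ in $\pi^S_{106}$; see \cite{RaG} and \cite[Section 3.1]{Am}. Apply Theorem \ref{main} with $j=3$.
\end{proof}

\begin{remark}
The recent preprint \cite{O} asserts that at the prime $3$ condition (a) holds exactly for $j = 1, 3, 4$. As noted there, the case $j=4$ gives
\[ \Omega S^{163}\{3\} \simeq T^{163}(3) \times \Omega T^{487}(3) \quad \text{and} \quad BW_{81} \simeq \Omega T^{487}(3). \]
Nothing above depends on that preprint.
\end{remark}

\end{document}
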